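\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of nonlinear stability\\ at the Eckhaus boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guillod, Schneider, Wittwer, and Zimmermann proved that the periodic
equilibria of the real Ginzburg-Landau equation at the Eckhaus boundary are
stable, and that small localized perturbations decay like $T^{-1/4}$. We give
a short proof of their theorem under the same hypotheses. In amplitude-phase
variables the linearization has the form $-D^*D$ with a first order operator
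$D$, and all the structure needed from the nonlinearity is supplied by the
product rule. The estimates close in two $L^2$-norms, without a separation of
modes or a normal form transformation.
\end{abstract}

\section{Introduction}

We consider the real Ginzburg-Landau equation
\begin{equation}\label{GL}
\partial_T A=\partial_X^2A+A-A|A|^2,\qquad T\ge0,\quad X\in\R,\quad A(X,T)\in\C,
\end{equation}
near its periodic equilibria $A_q=\sqrt{1-q^2}\,e^{iqX}$. Eckhaus \cite{Eck65}
found that spectral stability is lost when $q^2$ exceeds $1/3$. For $q^2<1/3$,
nonlinear stability under localized perturbations is due to Collet, Eckmann,
and Epstein \cite{CEE92} and to Bricmont and Kupiainen \cite{BK92}. Diffusive
mixing of different wave numbers is treated in \cite{BK92,GM98}, and
nonlocalized perturbations in \cite{HRS22}.

At the Eckhaus boundary $q^2=1/3$ the critical eigenvalue behaves like $-k^4$
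rather than $-k^2$, so the linear decay rate drops from $T^{-1/2}$ to
$T^{-1/4}$. Guillod, Schneider, Wittwer, and Zimmermann \cite{GSWZ18} derived
the effective equation
\begin{equation}\label{eff}
\partial_T\varphi=-\tfrac34\partial_X^4\varphi
-\tfrac32\sqrt3\,\partial_X\big((\partial_X\varphi)^2\big),
\end{equation}
whose nonlinear term is marginal: it decays exactly as fast as the linear
terms. They proved that stability nevertheless holds. We reprove their result
in the following form.

\begin{theorem}\label{main}
There are constants $\delta_0,K>0$ with the following property. If
$0<\delta\le\delta_0$ and $\|\wh V_0\|_{L^1}+\|\wh V_0\|_{L^\infty}\le\delta$,
then the solution $A=A_{\sqrt{1/3}}+V$ of \eqref{GL} with $V|_{T=0}=V_0$ is
global, and for all $T\ge0$
\[
\|\wh V(T)\|_{L^\infty}\le K\delta,\qquad
\|V(T)\|_{L^\infty}\le\|\wh V(T)\|_{L^1}\le K\delta\,(1+T)^{-1/4}.
\]
\end{theorem}

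Theorem 1.1 of \cite{GSWZ18} asserts these bounds with an arbitrary prescribed
$C>0$ in place of $K\delta$. It follows by taking
$\delta=\min\{\delta_0,C/K\}$.

The only earlier proof known to us is the one in \cite{GSWZ18}; the recent
paper \cite{Bu26} concerns a different part of the stability boundary, for the
complex equation in the plane. In \cite{GSWZ18} the solution is split into
critical and damped modes, and the damped modes are removed to high order by
the implicit function theorem. Cancellations are then computed in the terms of
degrees two to five, and six weighted norms are estimated.

Our proof replaces these steps by two observations. Let $r$ and $\varphi$ be
the deviations of the logarithmic amplitude and of the phase, and put
$z=r+\partial_x\varphi$ in suitably scaled variables. First, the linearization
is $-D^*D$ with $D(r,\varphi)=(\partial_xr,z)$. All linear estimates follow
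from this and the Cauchy-Schwarz inequality. Second, the only nonlinear term in
the phase equation is
\begin{equation}\label{key}
2\,\partial_xr\,\partial_x\varphi=-\partial_x(r^2)+2z\,\partial_xr ,
\end{equation}
a derivative plus a product of the two components of $D(r,\varphi)$.

The general framework is not new. Amplitude-phase variables and the slaving of
the amplitude to the local wave number are classical for $q^2<1/3$,
cf.\ \cite{BK92,GM98}, and the logarithmic version used here appears in
\cite{HRS22,Bu26}. Iterating the variation of constants formula in
time-weighted norms, with $L^2\cdot L^2\subset L^1$ for the nonlinearity, is a
standard method, cf.\ \cite{MSU01,SU17}. That the marginal term is a
derivative, and is harmless for this reason, is an insight of \cite{GSWZ18}. No
lemma of that paper is used. The only results we quote are local existence and
uniqueness for semilinear parabolic equations.

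Section \ref{s2} contains the equations and the factorization. In Section
\ref{s3} we estimate the semigroup and the nonlinearity and construct the local
solution. The proof is completed in Section \ref{s4}.

\medskip\noindent
{\bf Notation.} We write
$\wh f(k)=(\F f)(k)=\frac1{2\pi}\int_\R f(x)e^{-ikx}\,dx$, componentwise for
vectors. The symbol $|\cdot|$ is the Euclidean norm of a vector or the operator
norm of a matrix, and $\|\cdot\|_p$ is the norm of $L^p(\R)$. We use
\begin{gather*}
\|f\|_2^2=2\pi\|\wh f\|_2^2,\qquad 2\pi\|\wh f\|_\infty\le\|f\|_1,\qquad
\|f\|_\infty\le\|\wh f\|_1\le\|f\|_{H^1},
\end{gather*}
and Young's inequality $\|\F(fg)\|_p\le\|\wh f\|_1\|\wh g\|_p$. Constants $C$
may change from line to line, but never depend on $k$, on time, on $\delta$, or
on the solution. Solutions of \eqref{GL} are mild solutions in the space of
bounded uniformly continuous functions. They are unique, and classical for
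$T>0$.

\section{Some calculations}\label{s2}

\subsection{Equations for the amplitude and the phase}

Let $q=\sqrt{1/3}$ and set
\[
A(X,T)=A_q(X)B(x,t),\qquad x=2qX,\qquad t=\tfrac43T .
\]
Then \eqref{GL} becomes
\begin{equation}\label{B}
\partial_tB=\partial_x^2B+i\partial_xB+\tfrac12B(1-|B|^2).
\end{equation}
Near $B=1$ we use two sets of real coordinates,
\begin{equation}\label{coord}
B=1+v_1+iv_2=e^{r+i\varphi},\qquad v=(v_1,v_2)^\top,\qquad w=(r,\varphi)^\top .
\end{equation}
The first is essentially $V$. Indeed,
$\wh V(q+2qk,T)=2^{-1/2}(\wh v_1+i\wh v_2)(k,t)$, and $(\wh v_1-i\wh v_2)(k)$
is the complex conjugate of $(\wh v_1+i\wh v_2)(-k)$. Hence
\begin{equation}\label{Vv}
C^{-1}\|\wh v(t)\|_p\le\|\wh V(T)\|_p\le C\|\wh v(t)\|_p,\qquad p=1,\infty .
\end{equation}
Real and imaginary parts of \eqref{B} give $\partial_tv=Lv+G(v)$, where
\[
L=\begin{pmatrix}\partial_x^2-1&-\partial_x\\ \partial_x&\partial_x^2\end{pmatrix},
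\qquad
G(v)=-\frac12\begin{pmatrix}3v_1^2+v_2^2+v_1|v|^2\\ 2v_1v_2+v_2|v|^2\end{pmatrix}.
\]
This system serves only to construct the solution. The decay estimates are
carried out for $w$. By \eqref{B}, the function $W=r+i\varphi$ satisfies
$\partial_tW=\partial_x^2W+(\partial_xW)^2+i\partial_xW+\frac12(1-e^{2r})$,
that is,
\begin{equation}\label{weq}
\partial_tw=Lw+N,\qquad
N=\begin{pmatrix}N_1\\N_2\end{pmatrix}
=\begin{pmatrix}(\partial_xr)^2-(\partial_x\varphi)^2-\frac12(e^{2r}-1-2r)\\
2\,\partial_xr\,\partial_x\varphi\end{pmatrix}.
\end{equation}

\subsection{Spectral analysis}

The symbol of $-L$ factorizes as
\[
\begin{pmatrix}1+k^2&ik\\-ik&k^2\end{pmatrix}=D^*D,\qquad
D=D(k)=\begin{pmatrix}ik&0\\1&ik\end{pmatrix}.
\]
The components of $D\wh w$ are the Fourier transforms of $\partial_xr$ and of
$z=r+\partial_x\varphi$. (The associated quadratic form is the strain energy of
a Timoshenko beam.) Since $|D-ikI|=1$, the norm $\|\wh w\|_2+\|D\wh w\|_2$ is
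equivalent to $\|w\|_{H^1}$.

The nonnegative Hermitian matrix $D^*D$ has determinant $k^4$ and trace
$1+2k^2$. Its smaller eigenvalue is therefore at least
$k^4/(1+2k^2)\ge\frac13\min\{k^2,k^4\}$. Thus the symbol $S(t)=e^{-tD^*D}$ of
$e^{tL}$ is Hermitian and satisfies
\begin{equation}\label{S}
|S(t)|\le e^{-t\min\{k^2,k^4\}/3},\qquad |DS(t)|\le t^{-1/2}\qquad(t>0).
\end{equation}
The second bound holds because
$|DS(t)|^2=|D^*De^{-2tD^*D}|\le\sup_{\lambda\ge0}\lambda e^{-2t\lambda}$.

\begin{remark}
The following formal count motivates the proof but is not used in it. Suppose
that $\varphi\sim t^{-1/4}$, $r\sim t^{-1/2}$, $\partial_x\sim t^{-1/4}$, and
$\partial_t\sim t^{-1}$. By \eqref{key}, system \eqref{weq} reads
\[
\partial_tr=\partial_x^2r-z+N_1,\qquad
\partial_t\varphi=\partial_xz-\partial_x(r^2)+2z\,\partial_xr .
\]
The first equation gives $r\approx-\partial_x\varphi$ and
$z\approx-\partial_x^3\varphi-2(\partial_x\varphi)^2$. The second then becomes
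$\partial_t\varphi\approx-\partial_x^4\varphi-3\partial_x((\partial_x\varphi)^2)$,
which is \eqref{eff} in the new variables. So $N_1$ and $\partial_x(r^2)$ make
up the marginal term, while $z\,\partial_xr$ decays faster.
\end{remark}

\section{Some preparations}\label{s3}

\subsection{Linear decay estimates}

The semigroup gains a factor $t^{-1/4}$ on any source in the amplitude
equation, and on any derivative in the phase equation. To treat both at once we
set
\[
P=P(k)=\begin{pmatrix}1&0\\0&m\end{pmatrix},\qquad m=m(k)=\min\{1,|k|\}.
\]

\begin{lemma}\label{lemP}
For all $k\in\R$ and $y\in\C^2$ we have $|Py|^2\le5\,|y|\,|Dy|$.
\end{lemma}

\begin{proof}
Since $Dy=(iky_1,\,y_1+iky_2)^\top$, the Cauchy-Schwarz inequality gives
\[
|y_1|^2=\overline{y_1}\,(y_1+iky_2)+y_2\,\overline{iky_1}\le|y|\,|Dy|.
\]
Moreover, $m|y_2|$ is at most $|y|$, and also at most $|ky_2|\le|y_1|+|Dy|$.
Hence $m|y_2|\le|y_1|+\min\{|y|,|Dy|\}\le2(|y|\,|Dy|)^{1/2}$.
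\end{proof}

\begin{lemma}\label{lemS}
Let $j\in\{0,1\}$, $1\le p\le\infty$, and $\alpha=\frac j2+\frac1{4p}$. Then for
all $t>0$
\[
\|D^jS(t)\|_p\le C\,t^{-\alpha}(1+t^{-1/4}),\qquad
\|D^jS(t)P\|_p\le C\,t^{-\alpha-1/4},
\]
where the norms are taken with respect to $k$.
\end{lemma}

\begin{proof}
By \eqref{S} we have $\|S(t)\|_\infty\le1$ and
$\|S(t)\|_1\le Ct^{-1/4}(1+t^{-1/4})$. Since $\|S(t)\|_p\le\|S(t)\|_1^{1/p}$,
the first estimate holds for $j=0$. For $j=1$ write $DS(t)=DS(t/2)\cdot S(t/2)$
and use \eqref{S} again.

Lemma \ref{lemP} and \eqref{S} give
$|PS(t)y|^2\le5\,|S(t)y|\,|DS(t)y|\le5\,t^{-1/2}|y|^2$. As $P$ and $S(t)$ are
Hermitian with norm at most one, we obtain
\[
|S(t)P|=|PS(t)|\le\sqrt5\,\min\{1,t^{-1/4}\}.
\]
The second estimate now follows from the first, because
$D^jS(t)P=D^jS(t/2)\cdot S(t/2)P$ and
$(1+t^{-1/4})\min\{1,t^{-1/4}\}\le2t^{-1/4}$.
\end{proof}

\subsection{Splitting of the nonlinear terms}

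\begin{lemma}\label{lemN}
Let $w\in H^1$ with $\|r\|_\infty\le1$. Then $\wh N=Pa+b$ with
\[
\|a\|_\infty\le C\big(\|\wh w\|_2+\|D\wh w\|_2\big)\|D\wh w\|_2,\qquad
\|b\|_\infty\le\|D\wh w\|_2^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{key}, for $k\neq0$ we can take
\[
a=\big(\wh N_1,\;-m^{-1}\F(\partial_x(r^2))\big)^\top,\qquad
b=\big(0,\;\F(2z\,\partial_xr)\big)^\top .
\]
The bound for $b$ follows from
$\|\partial_xr\|_2^2+\|z\|_2^2=2\pi\|D\wh w\|_2^2$. Put
$E=\|r\|_2^2+\|\partial_xr\|_2^2+\|z\|_2^2$. Since $\partial_x\varphi=z-r$ and
$|e^{2r}-1-2r|\le Cr^2$, we have $\|N_1\|_1\le CE$. Also
\[
|\F(\partial_x(r^2))(k)|\le\min\big\{|k|\,\|r^2\|_1,\;\|2r\,\partial_xr\|_1\big\}
\le m(k)E .
\]
Thus $\|a\|_\infty\le CE$. It remains to note that
$\|\wh r\|_2^2\le\|P\wh w\|_2^2\le5\|\wh w\|_2\|D\wh w\|_2$ by
Lemma~\ref{lemP}.
\end{proof}

\subsection{The local solution}\label{slocal}

From now on $V_0$ is as in Theorem \ref{main}, and $\delta_0$ is decreased
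finitely many times. The data need not lie in $H^1$, so we first solve
\[
\wh v(t)=S(t)\wh v(0)+\int_0^tS(t-s)\,\F\big(G(v(s))\big)\,ds,\qquad 0\le t\le1 .
\]
Here $|S|\le1$, the space $L^1\cap L^\infty$ is a Banach algebra under
convolution, and $G$ has only quadratic and cubic terms. By \eqref{Vv}, for
small $\delta$ the right hand side is therefore a contraction on a ball of
radius $C\delta$ for the norm
$\sup_{0\le t\le1}(\|\wh v(t)\|_1+\|\wh v(t)\|_\infty)$, taken within
$C([0,1],L^1)$. This gives the solution on $[0,1]$, with
\begin{equation}\label{short}
\|\wh v(t)\|_1+\|\wh v(t)\|_\infty\le C\delta\qquad(0\le t\le1).
\end{equation}
In particular $\wh v$ and $\F(G(v))$ are bounded by $C\delta$ in $L^2$.
Applying $D$ to the integral equation and using \eqref{S}, we get
$\|D\wh v(1)\|_2\le C\delta\,(1+\int_0^1(1-s)^{-1/2}ds)$. Hence
$\|v(1)\|_{H^1}\le C\delta$.

Next we pass to $w$. Near the origin of $\R^2$, the map $v\mapsto w$ defined by
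\eqref{coord} with the principal logarithm and its inverse $w\mapsto v$ are
convergent power series without constant term. By Young's inequality, a
monomial of degree $n$ in the components of a function $f$ has a Fourier
transform of $L^p$-norm at most $\|f\|_{H^1}^{n-1}\|\wh f\|_p$. We sum these
bounds, and use the chain rule for the $H^1$-norms. This yields a fixed
$\eta\in(0,\frac12]$ such that $\|v\|_{H^1}\le\eta$ implies $\|r\|_\infty\le1$
and
\begin{equation}\label{vw}
C^{-1}\|w\|_{H^1}\le\|v\|_{H^1}\le C\|w\|_{H^1},\qquad
C^{-1}\|\wh w\|_p\le\|\wh v\|_p\le C\|\wh w\|_p\quad(p=1,\infty).
\end{equation}
For small $\delta$ we have $\|v(1)\|_{H^1}<\eta$, and so
\begin{equation}\label{w1}
\|w(1)\|_{H^1}+\|\wh w(1)\|_1+\|\wh w(1)\|_\infty\le C\delta .
\end{equation}

Finally, $-L$ is self-adjoint and nonnegative in $L^2$, with domain $H^2$ and
form domain $H^1$, and $G\colon H^1\to L^2$ is Lipschitz on bounded sets. By
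\cite[Sections 3.3 and 3.5]{He81}, $v$ continues from $t=1$ as a solution which
is continuous in $H^1$ and which, for $t>1$, is continuous in $H^2$ and
continuously differentiable in $L^2$. It can cease to exist at a finite time
only if its $H^1$-norm becomes unbounded. Let $[1,t_*)$ be the maximal interval
on which $v$ exists and $\|v(t)\|_{H^1}<\eta$. Then
\begin{equation}\label{alt}
t_*=\infty\qquad\text{or}\qquad\lim_{t\uparrow t_*}\|v(t)\|_{H^1}=\eta .
\end{equation}
On $[1,t_*)$ the function $w$ has the same regularity as $v$ and solves
\eqref{weq}.

\section{The nonlinear decay estimates}\label{s4}

For $1\le t<t_*$ we define the continuous nondecreasing function
\[
R(t)=\sup_{1\le s\le t}\,
\max\big\{s^{1/8}\|\wh w(s)\|_2,\;s^{5/8}\|D\wh w(s)\|_2\big\}.
\]
By \eqref{weq} and Lemma \ref{lemN},
\begin{equation}\label{duh}
\wh w(t)=S(t-1)\wh w(1)+\int_1^tS(t-s)\big(Pa(s)+b(s)\big)\,ds,
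\end{equation}
where for $1\le s\le t$
\begin{equation}\label{ab}
\|a(s)\|_\infty\le CR(t)^2s^{-3/4},\qquad\|b(s)\|_\infty\le R(t)^2s^{-5/4}.
\end{equation}

\subsection{One estimate for all norms}

We estimate $\|D^j\wh w(t)\|_p$ simultaneously for
\[
(j,p)=(0,\infty),\ (0,2),\ (0,1),\ (1,2),\qquad\text{where}\qquad
\alpha=\tfrac j2+\tfrac1{4p}=0,\ \tfrac18,\ \tfrac14,\ \tfrac58 .
\]
Note that $\alpha+\frac14<1$ in all four cases.

\medskip\noindent
{\bf a)} The first term of \eqref{duh} satisfies
$\|D^jS(t-1)\wh w(1)\|_p\le C\delta\,t^{-\alpha}$. For $t\ge2$ this follows from
Lemma \ref{lemS} and $\|\wh w(1)\|_\infty\le C\delta$. For $1\le t\le2$ it
follows from $|D^jS(t-1)|\le(1+|k|)^j$ and \eqref{w1}.

\medskip\noindent
{\bf b)} By Lemma \ref{lemS}, \eqref{ab}, and $s^{-5/4}\le s^{-3/4}$, the
integral in \eqref{duh} contributes at most
\[
CR(t)^2\Big(\int_1^t(t-s)^{-\alpha-1/4}s^{-3/4}\,ds
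+\int_1^t(t-s)^{-\alpha}s^{-5/4}\,ds\Big).
\]
The substitution $s=t\sigma$ bounds the first integral by
\[
t^{-\alpha}\int_0^1(1-\sigma)^{-\alpha-1/4}\sigma^{-3/4}\,d\sigma\le Ct^{-\alpha}.
\]
Distinguishing $s\le t/2$ and $s\ge t/2$ bounds the second by
\[
(t/2)^{-\alpha}\int_1^\infty s^{-5/4}\,ds+(t/2)^{-5/4}\int_0^t(t-s)^{-\alpha}\,ds
\le Ct^{-\alpha}.
\]

\medskip
Hence there is a constant $C_1$ such that $R(1)\le C_1\delta$ and, in all four
cases,
\begin{equation}\label{master}
\|D^j\wh w(t)\|_p\le C_1\big(\delta+R(t)^2\big)\,t^{-\alpha}
\qquad(1\le t<t_*).
\end{equation}

\subsection{The final estimates}

The two cases of \eqref{master} with $p=2$ give
\[
R(t)\le C_1\big(\delta+R(t)^2\big).
\]
If $4C_1^2\delta<1$, this excludes the value $R(t)=2C_1\delta$. By continuity,
$R(t)<2C_1\delta$ on all of $[1,t_*)$. Then \eqref{vw} shows that
$\|v(t)\|_{H^1}\le C\delta\le\eta/2$ there, provided $\delta$ is small. By
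\eqref{alt}, $t_*=\infty$.

The other two cases of \eqref{master}, together with \eqref{vw}, now give
\[
\|\wh v(t)\|_\infty\le C\delta,\qquad\|\wh v(t)\|_1\le C\delta\,t^{-1/4}
\qquad(t\ge1).
\]
The interval $0\le t\le1$ is covered by \eqref{short}. In view of \eqref{Vv}
and $t=\frac43T$, Theorem~\ref{main} is proved. \qed

\begin{remark}
The modulus relaxes faster than the phase. Lemma \ref{lemP} and the bound on
$R$ give $\|r(t)\|_2\le C\delta\,t^{-3/8}$ for $t\ge1$, so
$\|r\|_\infty^2\le\|r\|_2\|\partial_xr\|_2\le C\delta^2t^{-1}$. With
\eqref{short} we conclude that
$\big\||A(T)|-\sqrt{2/3}\,\big\|_\infty\le C\delta\,(1+T)^{-1/2}$ for all
$T\ge0$.
\end{remark}

\end{document}
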